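\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Flux}{\operatorname{Flux}}

\begin{document}

\title[Movable Singularities near a Degenerate Zero]{Movable Singularities near a Degenerate Zero of a Holomorphic Vector Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
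A homogeneous vector field of degree at least two with an isolated zero has a radial solution, whose only singularity in the time plane is a single point. We prove that an asymptotic form of this fact holds at every isolated zero with nilpotent linear part, in every dimension. There are solutions on arbitrarily wide and arbitrarily long sectors of the Riemann surface of the logarithm whose radius of existence is asymptotic to the distance from the vertex. The proof rests on a Bott vanishing theorem for plurisubharmonic functions and uses no resolution of singularities. It follows that the time domains of a semicomplete vector field near such a zero are never uniformly perfect. We deduce Ghys's conjecture on the second jet, in every dimension, when the time domains have boundedly many holes of bounded size. The general case of the conjecture is not settled here.
\end{abstract}

\maketitle

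\tableofcontents

\section{Introduction}

\noindent The solutions of a nonlinear differential equation in the complex domain have singularities whose position depends on the initial condition. The classical way to examine them, due to Kowalevski and Painlev\'e, starts from a special solution with an \emph{isolated} singularity, around which one can turn. For a homogeneous vector field on $\C^n$ of degree $\nu\geq 2$ with an isolated zero, such a solution always exists. Indeed, a foliation by curves of a projective space has a singular point, so the field has an invariant line, and this line carries a solution $c\,t^{-1/(\nu-1)}$. The other solutions can be much less tractable: those of Halphen's system, for instance, have natural boundaries \cite{GuillotHalphen}.

For a general germ with an isolated zero, the analogue of an invariant line is a \emph{separatrix}, that is, an invariant analytic curve through the zero. Camacho and Sad \cite{CS} proved that separatrices exist in dimension two, by means of resolution of singularities. G\'omez-Mont and Luengo \cite{GML} showed that they need not exist in dimension three. This leaves open whether a degenerate zero in higher dimension must have any solution with something like an isolated movable singularity.

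The question bears on a conjecture of Ghys. A vector field is \emph{semicomplete} if its solutions are single-valued, and every germ of a complete vector field has this property \cite{Rebelo}. The conjecture says that a semicomplete vector field has nonzero second jet at each isolated zero. Rebelo \cite{Rebelo} observed that this is true whenever there is a separatrix, and so proved it in dimension two. Rebelo and Reis \cite{RRLie} proved it for vector fields on compact threefolds that carry more than one independent holomorphic vector field. The surveys \cite{RRSurvey} \cite{Reis} describe the problem in higher dimension.

In this paper we answer the first question in asymptotic form, with no restriction on the dimension or on the degeneracy of the zero. Fix a small ball $B$ around the zero. Let $\delta(z)$ be the radius of the largest disc of times, centred at $0$, on which the solution through $z$ exists and stays in $B$. If $t=0$ were the only singularity of a solution $\gamma$, then $\delta(\gamma(t))$ would equal $|t|$. The following statement, proved as Theorem \ref{sectors}, says that this situation can be approached as closely as one likes.

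\begin{theorem}[Main Theorem]\label{main}
Let $X$ be a holomorphic vector field near a closed ball $\overline B\subset\C^n$ centred at $0$. Suppose that $0$ is the only zero of $X$ in $\overline B$ and that $DX(0)$ is nilpotent, possibly zero. Then for every $M>1$ there are $R>M$ and a holomorphic solution $\gamma$ of $\gamma'=X(\gamma)$, with values in $B$, on the sector
\[
S_{R,M}=\{R/M<|t|<MR,\ |\arg t|<M\}
\]
of the Riemann surface of the logarithm, such that for all $t\in S_{R,M}$
\[
|\gamma(t)|<\frac1M \qquad\text{and}\qquad \left|\frac{\delta(\gamma(t))}{|t|}-1\right|<\frac1M .
\]
\end{theorem}

\noindent The function $\varphi=-\log\delta$ is plurisubharmonic, and nilpotency gives it a logarithmic pole at the origin. If the conclusion failed, averaging along the flow would produce a plurisubharmonic function with the same pole that is uniformly strictly subharmonic along the orbits. From it we construct a $(1,0)$-form that annihilates $X$. The argument of Bott's vanishing theorem \cite{Bott} \cite{BB} then forces the Monge--Amp\`ere mass of the pole to vanish, which is absurd. The main difficulty is that $\varphi$ is not known to come from an ideal, so there is no compact exceptional divisor on which to run Bott's argument. We replace compactness by an estimate of all the error terms in terms of a single closed positive form. The plurisubharmonicity of $\varphi$ goes back to Hartogs. Plurisubharmonic invariants of leaves have been used extensively by Yamaguchi, Il'yashenko and Brunella, see \cite{Brunella}.

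When $X$ is semicomplete, the solution through $z$ has a maximal time domain $\Omega_z\subset\C$ and the sectors close up into annuli. Theorems \ref{annuli} and \ref{ghys} give the following.

\begin{theorem}[Semicomplete Vector Fields]\label{mainsc}
Let $X$ be as in Theorem \ref{main} and semicomplete on $B$.
\begin{enumerate}[leftmargin=*]
\item The domains $\Omega_z$ contain round annuli of arbitrarily large modulus that surround points of $\C\setminus\Omega_z$. In particular, they are not all simply connected.
\item Suppose that the holes of $\Omega_z$ are bounded in number and in diameter, uniformly in $z$. Then $X$ has a separatrix and its second jet at $0$ is nonzero.
\end{enumerate}
\end{theorem}

\noindent Here a hole is a component of $\mathbb{P}^1\setminus\Omega_z$ that does not contain $\infty$. The second part falls short of Ghys's conjecture, because we cannot bound the size of the set that the annuli surround. We return to this point in Problem \ref{problem}.

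\section{Groundwork: the Flow Radius}

\noindent Throughout the paper $B=\{|z|<\varepsilon\}\subset\C^n$ and $B^*=B\setminus\{0\}$. The vector field $X$ is holomorphic near $\overline B$ and vanishes only at $0$. We write $\Phi_t$ for its local flow and $dA$ for Lebesgue measure on $\C$, and we abbreviate plurisubharmonic to psh.

\begin{definition}[Flow Radius]
For $z\in B$, the flow radius $\delta(z)$ is the supremum of the numbers $R$ such that $t\mapsto\Phi_t(z)$ extends to a holomorphic map $\{|t|<R\}\to B$. We put $\varphi=-\log\delta$.
\end{definition}

\begin{lemma}\label{radius}
The flow radius satisfies the following.
\begin{enumerate}
\item The function $\varphi$ is finite and continuous on $B^*$. It tends to $-\infty$ at $0$ and to $+\infty$ at $\partial B$.
\item For $z\in B^*$ and $|t|<\delta(z)$ one has $|\delta(\Phi_t(z))-\delta(z)|\leq|t|$. Moreover there is $t^*$ with $|t^*|=\delta(z)$ such that $\delta(\Phi_t(z))\leq|t-t^*|$ for all $|t|<\delta(z)$.
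\item The function $\varphi$ is psh on $B^*$.
\item If $DX(0)$ is nilpotent, then $\varphi(z)\leq\frac{1}{2n+1}\log|z|$ near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take the assertions in order.
\begin{enumerate}[leftmargin=*]
\item Liouville's theorem shows that $\delta$ is finite on $B^*$, whereas $\delta(0)=\infty$. By continuous dependence on initial conditions, $\delta$ is lower semicontinuous on $B$. Now let $z_k\to z\in\overline B$ with $\delta(z_k)\geq R>0$. By Montel's theorem the solution through $z$ exists for $|t|<R$ and has values in $\overline B$. If it met $\partial B$, it would be constant by the maximum principle, and $X$ would vanish on $\partial B$. Hence $z\in B$ and $\delta(z)\geq R$. This proves upper semicontinuity, and also that $\delta\to0$ at $\partial B$.

\item The first inequality follows by comparing discs centred at $0$ and at $t$. The solution through $z$ has bounded derivative, so it extends continuously to $\{|t|\leq\delta(z)\}$. If all its boundary values were in $B$, it would extend to a larger disc with values in $B$. So its value at some $t^*$ lies in $\partial B$, and this $t^*$ has the required property.

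\item Fix $z\in B^*$ and define $R$ by
\[
\frac1R=\sup\Big\{\big|X^kF(z)/k!\big|^{1/k}\ :\ k\geq1,\ F\in\mathcal O(B),\ |F|\leq1\Big\}.
\]
Cauchy's inequalities give $R\geq\delta(z)$. Taking $F=z_j/\varepsilon$, we see that the Taylor series $\gamma$ of the solution converges for $|t|<R$. If $\ell$ is linear with $\sup_B|\ell|=1$, the choice $F=\ell^m$ gives $|\ell(\gamma(t))|^m\leq(1-|t|/R)^{-1}$ for every $m$. Thus $\gamma$ has values in $\overline B$, hence in $B$, and $R=\delta(z)$. So $\varphi$ is a supremum of psh functions. Being continuous, it is psh.

\item Let $L=DX(0)$ and $|z|=R^{-2n-1}$ with $R$ large. For $|t|\leq R$ we have $\|e^{tL}\|\leq CR^{n-1}$. Follow the solution along a ray. As long as $|t|\leq R$ and the solution is bounded by $R^{-n-1}$, variation of constants gives
\[
|\Phi_t(z)|\leq C'R^{n-1}\big(R^{-2n-1}+R\cdot R^{-2n-2}\big)\leq\tfrac12R^{-n-1}.
\]
So the bound persists up to $|t|=R$, and $\delta(z)\geq R$.\qedhere
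\end{enumerate}
\end{proof}

\noindent We shall need two classes of functions.

\begin{definition}[Admissible and Regular Functions]
A continuous function $f:B^*\to\R$ is \emph{admissible} if it is psh and $f-\varphi$ is bounded. It is \emph{regular} if there is a constant $L$ such that
\[
|f(\Phi_t(z))-f(z)|\leq L|t|/\delta(z)\qquad\text{for all } z\in B^* \text{ and } |t|\leq\delta(z)/4 .
\]
\end{definition}

\noindent By Lemma \ref{radius}, $\varphi$ is both admissible and regular. If $f$ is regular, then $t\mapsto f(\Phi_t(z))$ is Lipschitz on $\{|t|\leq\delta(z)/2\}$ with constant $2L/\delta(z)$.

Richberg's theorem \cite{Richberg}, see also \cite[Ch.~I, \S5.E]{Demailly}, states that a continuous strictly psh function on a complex manifold is a uniform limit of smooth strictly psh functions. After adding a small multiple of $|z|^2$, it applies to every continuous psh function on $B^*$.

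Finally, we fix two test functions and a constant. Let $\zeta\geq0$ be a smooth function of $\tau\in\C$ with compact support in $\{|\tau|<1\}$, positive on $\{|\tau|\leq1/2\}$, and with $\int\zeta\,dA=1$. Let $\chi_0\geq0$ be smooth and radial, positive exactly on $\{|\tau|<1/4\}$, and with $\int\chi_0\,dA=1$. Choose $0<\sigma<1/100$ so that
\begin{equation}\label{sigma}
5\sigma\int\big(|\partial_\tau\zeta|+|\partial_\tau(\tau\zeta)|\big)\,dA\leq\frac14 .
\end{equation}

\section{The Averaging Operator and its Levi Form}

\noindent We average over discs of times whose radius is a small fraction of the flow radius.

\begin{definition}[The Operator $\A$]
For a continuous function $f$ on $B^*$ we set
\[
\A f(z)=\int\chi_0(\tau)\,f\big(\Phi_{\sigma\delta(z)\tau}(z)\big)\,dA(\tau).
\]
\end{definition}

\noindent The radius of the disc depends on $z$, so there is no reason for $\A$ to preserve psh functions. The next Lemma computes the error, in a form general enough to serve in Section \ref{secbott} as well.

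Let $f$ and $g$ be smooth admissible functions with $|g-\varphi|\leq\sigma$ and $|f-\varphi|\leq K$. Put
\begin{equation}\label{notation}
\kappa=\ddb g,\qquad r=\sigma e^{-g},\qquad \psi(z,t)=f(\Phi_t(z)),\qquad U(z,\tau)=\psi(z,\tau r(z))-g(z).
\end{equation}
The function $\psi$ is psh on $\{(z,t): z\in B^*,\ |t|<\delta(z)\}$. For $|\tau|\leq2$ we have $|\tau r|\leq2\sigma e^\sigma\delta$, so Lemma \ref{radius}(2) gives
\begin{equation}\label{Ubound}
|U(z,\tau)|\leq K+4\sigma .
\end{equation}
For $|\tau|\leq2$ define a $(1,0)$-form on $B^*$ by
\begin{equation}\label{omega}
\omega_\tau=\Big(\partial_z\psi-(1+2t\,\partial_t\psi)\,\partial g\Big)\Big|_{t=\tau r(z)},
\end{equation}
where $\partial_z$ is taken with $t$ fixed. Define also a $(1,1)$-form $H_\tau\geq0$ on $B^*$. Its value at $z$ is the pull-back of $\ddb\psi$ at the point $(z,t)$, with $t=\tau r(z)$, under the complex linear map $v\mapsto(v,-2t\,\partial g(v))$.

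\begin{lemma}[Levi Form of an Average]\label{levi}
Let $\chi$ be a smooth real radial function with compact support in $\{|\tau|<2\}$, let $F:\R\to\R$ be smooth, and put $G(z)=\int\chi(\tau)F(U(z,\tau))\,dA(\tau)$. Then
\[
\ddb G=\int\chi\,\Big(F'(U)\,H_\tau+F''(U)\,i\omega_\tau\wedge\bar\omega_\tau\Big)\,dA+b\,\kappa ,
\]
where $b$ is a real function bounded by a constant that depends only on $\chi$, $F$ and $K$.
\end{lemma}

\begin{proof}
Fix $z_0\in B^*$. Put
\[
h(z)=r(z_0)\exp\big(-2\,\partial g_{z_0}(z-z_0)\big),\qquad q=\log(|h|/r).
\]
Then $h$ is holomorphic, $q$ and $dq$ vanish at $z_0$, and $\ddb q=\kappa$. Write $G$ as an integral in $t$ and substitute $t=\tau h(z)$. Since $\chi$ is radial, for $z$ near $z_0$ we get
\[
G=\int e^{2q}\chi(e^q\tau)\,F(V_\tau)\,dA(\tau),\qquad V_\tau(z)=\psi(z,\tau h(z))-g(z).
\]
The map $z\mapsto(z,\tau h(z))$ is holomorphic. So at $z_0$ we have
\[
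V_\tau=U,\qquad \partial V_\tau=\omega_\tau,\qquad \ddb V_\tau=H_\tau-\kappa .
\]
We differentiate under the integral sign and use $dq(z_0)=0$. This gives the formula with
\[
b=\int\big(\dot\chi\,F(U)-\chi\,F'(U)\big)\,dA,\qquad \dot\chi(\tau)=\frac{d}{ds}\Big|_{s=0}e^{2s}\chi(e^s\tau).
\]
The bound on $b$ follows from \eqref{Ubound}.
\end{proof}

\begin{corollary}[Stability under Averaging]\label{stable}
Let $f$ be a continuous function on $B^*$.
\begin{enumerate}
\item If $f$ is admissible, so is $(\A f+C\varphi)/(1+C)$ for some $C>0$.
\item If $f$ is regular, so is $\A f$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first assertion, approximate $f$ and $\varphi$ uniformly by smooth psh functions $f_k$ and $g_k$. Apply Lemma \ref{levi} to them with $\chi=\chi_0$ and $F(x)=x$. The resulting functions $G_k$ converge locally uniformly to $\A f-\varphi$, and $G_k+(1+C)g_k$ is psh for some $C>0$ independent of $k$. Hence $\A f+C\varphi$ is psh. The function $\A f-\varphi$ is bounded by \eqref{Ubound}.

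For the second assertion, let $|t|\leq\delta(z)/4$ and $|\tau|\leq1/4$. The times $t+\sigma\delta(\Phi_t(z))\tau$ and $\sigma\delta(z)\tau$ lie in the disc of radius $\delta(z)/2$, and they differ by at most $2|t|$. So if $f$ is regular with constant $L$, then $\A f$ is regular with constant $4L$.
\end{proof}

\section{The Bott Form and the Vanishing Theorem}\label{secbott}

\noindent The restriction of an admissible function to an orbit is subharmonic. We measure how far it is from being harmonic at the scale of the flow radius.

\begin{definition}[Leafwise Mass]
Let $f$ be admissible. For $z\in B^*$ we denote by $m_f(z)$ the mass of the positive measure $\partial_t\partial_{\bar t}f(\Phi_t(z))\,dA(t)$ on the disc $\{|t|<\sigma\delta(z)/4\}$.
\end{definition}

\noindent We shall use the following bounds on Monge--Amp\`ere masses. They are versions of the Chern--Levine--Nirenberg inequalities and of Demailly's comparison theorem for Lelong numbers \cite[Ch.~III]{Demailly}. A proof is included in the Appendix.

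\begin{lemma}\label{masses}
Let $g$ and $\Psi$ be smooth psh functions on $B^*$ that tend to $-\infty$ at $0$. Suppose that $g$ tends to $+\infty$ at $\partial B$ and that $g\leq c\log|z|+O(1)$ near $0$ for some $c>0$. Put $\kappa=\ddb g$ and $T=\ddb\Psi$, and fix $s_0\in\R$. Then there are constants $c_0,C_0>0$ such that, for every smooth nondecreasing function $\varrho$ that equals $0$ near $-\infty$ and $1$ on $[s_0,\infty)$,
\begin{enumerate}
\item $\int_{\{g<s_0\}}T^n\leq C_0$;
\item $\int\varrho'(g)\,i\partial g\wedge\db g\wedge T^{n-1}\leq C_0$;
\item $\int\varrho'(g)\,i\partial g\wedge\db g\wedge\kappa^{n-1}\geq c_0$.
\end{enumerate}
\end{lemma}

\noindent We come to the central result.

\begin{theorem}[Bott Vanishing for Admissible Functions]\label{vanishing}
Suppose that $DX(0)$ is nilpotent. Then every admissible function $f$ satisfies
\[
\liminf_{z\to0}m_f(z)=0 .
\]
\end{theorem}

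\begin{proof}
Assume that $m_f$ has a positive lower bound near $0$. Replacing $f$ by $(1-s)\varphi+sf$ with $s>0$ small preserves this assumption, so we may suppose that $|f-\varphi|\leq\sigma/2$. Let $g$ be a smooth strictly psh function uniformly close to $f$, with $|g-\varphi|\leq\sigma$.

We use the notation \eqref{notation} and \eqref{omega} for the pair $(g,g)$, so that $\psi(z,t)=g(\Phi_t(z))$. By \eqref{Ubound} we have $|U|\leq5\sigma$. The disc $\{|t|<\sigma\delta/4\}$ lies in $\{|t|\leq r/2\}$. Integration by parts therefore gives
\[
\int\zeta\,\partial_\tau\partial_{\bar\tau}U\,dA\ \geq\ m_f\cdot\min_{|\tau|\leq1/2}\zeta\ -\ \sup|g-f|\cdot\int|\partial_\tau\partial_{\bar\tau}\zeta|\,dA .
\]
If $g$ is close enough to $f$, we thus find $\eta>0$ and $s_0\in\R$ with
\begin{equation}\label{nondeg}
\int\zeta\,\partial_\tau\partial_{\bar\tau}U\,dA\geq\eta\qquad\text{on } W=\{z\in B^*: g(z)<s_0+1\}.
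\end{equation}

\medskip
\noindent\emph{Step 1: a dominating K\"ahler form.} Apply Lemma \ref{levi} with $F=\exp$ and with $\chi\geq0$ such that $\chi\geq2$ on the unit disc. The function $G$ is bounded. For a large constant $C$, the function $\Psi=G+Cg$ satisfies
\begin{equation}\label{T}
T:=\ddb\Psi\ \geq\ \kappa+\int_{|\tau|<1}\big(H_\tau+i\omega_\tau\wedge\bar\omega_\tau\big)\,dA(\tau).
\end{equation}
In particular $T$ is a K\"ahler form. We call a form on $W$ \emph{bounded} if its pointwise norm with respect to $T$ is bounded. We write $\equiv$ for equality of forms modulo the ideal generated by $\db g$.

Let $k$ be a smooth complex function with compact support in the unit disc. By \eqref{T} and the Cauchy--Schwarz inequality, the forms
\begin{equation}\label{bounded}
\kappa,\qquad \int k\,H_\tau\,dA,\qquad \int k\,\omega_\tau\,dA,\qquad \int k\,\bar\omega_\tau\,dA
\end{equation}
are bounded.

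\medskip
\noindent\emph{Step 2: averages of $\partial_z\psi$.} For $k$ as above define
\begin{align*}
\Theta_k&=\int k(\tau)\,(\partial_z\psi)(z,\tau r(z))\,dA, & \alpha_k&=\int k\,\omega_\tau\,dA,\\
p_k&=\int k\,\partial_\tau U\,dA, & q_k&=\int k\,(1+2\tau\,\partial_\tau U)\,dA .
\end{align*}
The flow preserves $X$, so $(\partial_z\psi)(X)=\partial_t\psi$. Also $\partial_\tau U=r\,\partial_t\psi$. Hence
\begin{equation}\label{Theta}
\Theta_k=q_k\,\partial g+\alpha_k,\qquad r\,\Theta_k(X)=p_k .
\end{equation}
We claim that $p_k$, $q_k$ and $\alpha_k$ are bounded, and that their images under $\db$ are congruent to bounded forms.

Integration by parts gives
\begin{equation}\label{parts}
p_k=-\int U\,\partial_\tau k\,dA,\qquad q_k=\int k\,dA-2\int U\,\partial_\tau(\tau k)\,dA ,
\end{equation}
so $p_k$ and $q_k$ are bounded. Since $\db r=-r\,\db g\equiv0$, the substitution $t=\tau r(z)$ commutes with $\db$ up to congruence. In particular, for fixed $\tau$ we have $\db U\equiv\db_z\psi\equiv\bar\omega_\tau$. With \eqref{bounded} and \eqref{parts}, this proves the claim for $\db p_k$ and $\db q_k$.

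For the same reason,
\[
\db\omega_\tau\equiv\db_z\partial_z\psi-2t\,\db_z(\partial_t\psi)\wedge\partial g-(1+2\tau\,\partial_\tau U)\,\db\partial g .
\]
The pull-back that defines $H_\tau$ sends $dt$ to $-2t\,\partial g$, and it sends $d\bar t$ to a multiple of $\db g$. So the sum of the first two terms on the right is congruent to $iH_\tau$. Since $\db\partial g=i\kappa$, we obtain
\[
\db\alpha_k\equiv i\int k\,H_\tau\,dA-i\,q_k\,\kappa .
\]
The claim now follows from \eqref{bounded}.

\medskip
\noindent\emph{Step 3: the Bott form.} We use the subscripts $0$ and $1$ for the choices $k=\zeta$ and $k=-\partial_{\bar\tau}\zeta$. By \eqref{sigma} and \eqref{parts},
\[
2|p_0|+|q_0-1|\leq\tfrac12 .
\]
Integrating by parts in $\bar\tau$, we find
\[
p_1=\int\zeta\,\partial_\tau\partial_{\bar\tau}U\,dA,\qquad q_1=2\int\tau\,\zeta\,\partial_\tau\partial_{\bar\tau}U\,dA .
\]
Thus $p_1\geq\eta$ by \eqref{nondeg}, and $|q_1|\leq2p_1$ because $U$ is subharmonic in $\tau$. Therefore $D=p_1q_0-p_0q_1$ satisfies $|D|\geq p_1/2\geq\eta/2$ on $W$. Set
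\[
\theta=\frac{p_1\Theta_0-p_0\Theta_1}{D}=\partial g+\beta,\qquad \beta=\frac{p_1\alpha_0-p_0\alpha_1}{D}.
\]
By Step 2, $\beta$ is bounded and $\db\beta$ is congruent to a bounded form. By \eqref{Theta}, $\theta(X)=0$.

We now apply Bott's argument. Since $X$ is holomorphic, $\iota_X\db\theta=-\db(\theta(X))=0$. So contraction with $X$ annihilates the $(n,n-1)$-form $\theta\wedge(\db\theta)^{n-1}$. Contraction with a nonzero vector of type $(1,0)$ is injective on forms of this bidegree. Hence
\begin{equation}\label{bott}
\theta\wedge(\db\theta)^{n-1}=0\qquad\text{on } W.
\end{equation}

\medskip
\noindent\emph{Step 4: transgression.} By Lemma \ref{radius}, the functions $g$ and $\Psi$ satisfy the hypotheses of Lemma \ref{masses}. Let $\varrho$ be as in that Lemma and put $\xi=\varrho(g)$. Then $\db\xi=\varrho'(g)\,\db g$ has compact support in $W$. For $0\leq s\leq1$ let
\[
\theta_s=\partial g+s\beta,\qquad J(s)=\int\db\xi\wedge\theta_s\wedge(\db\theta_s)^{n-1}.
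\]
We have $J(1)=0$ by \eqref{bott}, and $|J(0)|\geq c_0$ by Lemma \ref{masses}(3). Moreover
\[
J'(s)=n\int\db\xi\wedge\beta\wedge(\db\theta_s)^{n-1}.
\]
This is clear for $n=1$. For $n\geq2$ it follows from Stokes's theorem, applied to the compactly supported $(n,n-1)$-form $\db\xi\wedge\theta_s\wedge\beta\wedge(\db\theta_s)^{n-2}$.

The integrand of $J'(s)$ contains the factor $\db g$. So we may replace $\db\theta_s=i\kappa+s\,\db\beta$ by a congruent form, bounded uniformly in $s$. Since $|\db g|_T^2\,T^n=n\,i\partial g\wedge\db g\wedge T^{n-1}$, parts (1) and (2) of Lemma \ref{masses} give
\begin{align*}
|J'(s)|&\leq C\int\varrho'(g)\,|\db g|_T\,T^n\\
&\leq C\Big(\int\varrho'(g)\,|\db g|_T^2\,T^n\Big)^{1/2}\Big(\int\varrho'(g)\,T^n\Big)^{1/2}\leq C'\,(\sup\varrho')^{1/2},
\end{align*}
with $C'$ independent of $s$ and $\varrho$. Hence $c_0\leq C'(\sup\varrho')^{1/2}$. But $\varrho$ may increase over an arbitrarily long interval, so $\sup\varrho'$ can be arbitrarily small. This is a contradiction.
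\end{proof}

\begin{remark}[The Homogeneous Case]
Suppose that $X$ is homogeneous of degree $\nu\geq2$, and take $f=(\nu-1)\log|z|$. Then $\ddb f$ is a multiple of the pull-back of the Fubini--Study form, and $m_f$ vanishes exactly on the radial orbits. Theorem \ref{vanishing} reduces to the existence of a singular point of the induced foliation on $\mathbb{P}^{n-1}$, a basic case of the theorems of Bott and Baum--Bott \cite{Bott} \cite{BB}.
\end{remark}

\section{Wide Sectors and Semicomplete Vector Fields}

\noindent Theorem \ref{vanishing} concerns a single small disc of times. To reach a whole sector we apply it to iterated averages of $\varphi$. Put
\[
w=\A\varphi-\varphi .
\]
This function is nonnegative, because $\varphi$ is subharmonic along the orbits. By Corollary \ref{stable}, all the functions $\A^jw$ are regular.

\begin{definition}[Flat Sequences]
A sequence $(z_k)$ in $B^*$ is \emph{flat} if $\A^jw(z_k)\to0$ as $k\to\infty$, for every $j\geq0$.
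\end{definition}

\begin{lemma}\label{flat}
Flat sequences satisfy the following.
\begin{enumerate}
\item If $DX(0)$ is nilpotent, there is a flat sequence that tends to $0$.
\item If $(z_k)$ is flat and $|t_k|\leq\sigma\delta(z_k)/4$, then $(\Phi_{t_k}(z_k))$ is flat.
\item If $(z_k)$ is flat, every uniform limit of a subsequence of the equicontinuous functions $\tau\mapsto\varphi(\Phi_{\sigma\delta(z_k)\tau}(z_k))-\varphi(z_k)$ is harmonic on $\{|\tau|<1/4\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take the assertions in order.
\begin{enumerate}[leftmargin=*]
\item Using Corollary \ref{stable}, define admissible and regular functions
\[
f_0=\varphi,\qquad f_{j+1}=\frac{\A f_j+C_j\varphi}{1+C_j}.
\]
Apply Theorem \ref{vanishing} to the mean of $f_0,\dots,f_k$. It gives a point $z_k$ with $|z_k|<1/k$ and $m_{f_j}(z_k)<1/k$ for all $j\leq k$.

Fix $j$. The functions $\tau\mapsto f_j(\Phi_{\sigma\delta(z_k)\tau}(z_k))-f_j(z_k)$ are uniformly Lipschitz on $\{|\tau|\leq1/4\}$ and vanish at $0$. Each of their limits is harmonic in the open disc. By the mean value property, $(\A f_j-f_j)(z_k)\to0$.

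The functions $u_j=f_j-\varphi$ satisfy $u_0=0$ and
\[
(1+C_j)\,u_{j+1}=(\A f_j-f_j)+u_j=\A u_j+w .
\]
The first equality shows by induction that $u_j(z_k)\to0$ for every $j$. The second shows by induction that $u_{j+1}\geq c_j\A^jw$ for some $c_j>0$. Hence $(z_k)$ is flat.

\item Fix $j$. The functions $\tau\mapsto\A^jw(\Phi_{\sigma\delta(z_k)\tau}(z_k))$ are nonnegative and uniformly Lipschitz on $\{|\tau|\leq1/4\}$. Their integrals against $\chi_0$ equal $\A^{j+1}w(z_k)$, which tends to $0$. Since $\chi_0>0$ in the open disc, they tend to $0$ uniformly on the closed disc.

\item A limit $v$ is continuous and subharmonic. It satisfies $v(0)=0$ and $\int\chi_0v\,dA=\lim w(z_k)=0$. So its means over the circles of radius less than $1/4$ centred at $0$ all equal $v(0)$. By Jensen's formula, $v$ is harmonic in that disc.\qedhere
\end{enumerate}
\end{proof}

\noindent We can now prove the Main Theorem. It is convenient to use the logarithm of the time as a coordinate.

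\begin{theorem}[Solutions on Wide Sectors]\label{sectors}
Suppose that $DX(0)$ is nilpotent. There are $z_k\to0$ and $\lambda_k\in\C$ with $|\lambda_k|\to\infty$ that have the following property. For every $\rho>0$ and all large $k$, the solution of
\[
\Gamma_k'(s)=\lambda_ke^s\,X(\Gamma_k(s)),\qquad \Gamma_k(0)=z_k,
\]
is holomorphic near $\{|s|\leq\rho\}$ with values in $B^*$, and $\delta(\Gamma_k(s))/|\lambda_ke^s|\to1$ uniformly on this disc. In particular, Theorem \ref{main} holds.
\end{theorem}

\begin{proof}
Let $z_k\to0$ be a flat sequence. Let $t_k^*$ be given by Lemma \ref{radius}(2) for $z_k$, and put $\lambda_k=-t_k^*$. Then $|\lambda_k|=\delta(z_k)\to\infty$. Wherever $\Gamma_k$ is defined, write
\[
v_k(s)=\varphi(\Gamma_k(s))+\log|\lambda_ke^s| .
\]
Let $P(\rho)$ be the following assertion: $\Gamma_k$ is holomorphic near $\{|s|\leq\rho\}$ with values in $B^*$ for large $k$; $v_k\to0$ uniformly on this disc; and $(\Gamma_k(s_k))$ is flat whenever $|s_k|\leq\rho$. Put $\rho_0=\sigma/10$, so that $e^{2\rho_0}-1<\sigma/4$. We prove $P(N\rho_0)$ by induction on $N\geq1$.

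For $|s|<2\rho_0$ we have $\Gamma_k(s)=\Phi_t(z_k)$ with $t=\lambda_k(e^s-1)$. Here $|t|<\sigma\delta(z_k)/4$ and $t-t_k^*=\lambda_ke^s$. By the choice of $t_k^*$ we have $v_k\geq0$ and $v_k(0)=0$. By Lemma \ref{flat}(3), every limit of $(v_k)$ is harmonic on $\{|s|<2\rho_0\}$, so it vanishes by the minimum principle. Together with Lemma \ref{flat}(2), this gives $P(\rho_0)$.

Now assume $P(\rho)$. For $|s|\leq\rho$ and $|s'-s|<2\rho_0$, put
\[
\Gamma_k(s')=\Phi_{\lambda_k(e^{s'}-e^s)}(\Gamma_k(s)).
\]
For large $k$ the time in this formula has modulus less than $\sigma\delta(\Gamma_k(s))/4$, uniformly in $s$ and $s'$. If two of these discs meet, their intersection contains the midpoint of their centres, which lies in $\{|s|\leq\rho\}$. So the local definitions agree, and they extend $\Gamma_k$ to $\{|s'|<\rho+2\rho_0\}$. The flatness assertion of $P(\rho+\rho_0)$ follows from Lemma \ref{flat}(2).

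Fix $s$ with $|s|\leq\rho$, and apply Lemma \ref{flat}(3) to the flat sequence $(\Gamma_k(s))$. Every limit of $(v_k)$ on $\{|s'-s|<2\rho_0\}$ is harmonic. It vanishes on the nonempty open subset where $|s'|<\rho$, hence everywhere. Finitely many such discs cover $\{|s'|\leq\rho+\rho_0\}$, so $v_k\to0$ uniformly there. This proves $P(\rho+\rho_0)$.

To obtain Theorem \ref{main}, choose $\arg\lambda_k\in[-\pi,\pi]$ and $\rho>\log M+M+\pi$. Put $R=|\lambda_k|$ and $\gamma(\lambda_ke^s)=\Gamma_k(s)$, with $k$ large. Since $\delta(\Gamma_k)\to\infty$ uniformly on $\{|s|\leq\rho\}$, Lemma \ref{radius}(1) shows that $\Gamma_k\to0$ uniformly there.
\end{proof}

\begin{example}
The hypothesis on the linear part cannot be dropped. Let $X=\sum_ja_jz_j\,\partial/\partial z_j$ with all $a_j\neq0$. The solution through $z\neq0$ is entire, and the set of times at which it lies in $B$ is
\[
\Big\{t\in\C:\ \sum_j|z_j|^2e^{2\operatorname{Re}(a_jt)}<\varepsilon^2\Big\}.
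\]
This set is convex. So a solution that stays in $B$ on $S_{R,M}$ with $M\geq4$ stays in $B$ on the whole disc $\{|t|<MR\}$. Its flow radius at $t=R$ is then at least $3R$.
\end{example}

\noindent We turn to vector fields with single-valued solutions. The following notion is due to Rebelo \cite{Rebelo}.

\begin{definition}[Semicomplete Vector Field]
The field $X$ is \emph{semicomplete} on $B$ if for every $z\in B$ there are a connected open set $\Omega_z\subset\C$ containing $0$ and a solution $\gamma_z:\Omega_z\to B$ with $\gamma_z(0)=z$, such that $\gamma_z(t)$ leaves every compact subset of $B$ when $t$ tends to a point of $\partial\Omega_z\cap\C$.
\end{definition}

\noindent Suppose that the germ of $\gamma_z$ at $0$ can be continued along a path with values in $B$. Then the path lies in $\Omega_z$, since it cannot have a first point on $\partial\Omega_z$. In particular,
\begin{equation}\label{dist}
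\delta(\gamma_z(t))=\operatorname{dist}(t,\C\setminus\Omega_z)\qquad\text{for } t\in\Omega_z .
\end{equation}
We say that a round annulus $\{a<|t-t_0|<b\}$ has \emph{ratio} $b/a$, and that it \emph{surrounds} the points of $\{|t-t_0|\leq a\}$.

\begin{theorem}[Large Annuli]\label{annuli}
Suppose that $X$ is semicomplete on $B$ and that $DX(0)$ is nilpotent. For every $M\geq4$ there are $z\in B^*$ with $|z|<1/M$ and $R>M$ such that $\Omega_z$ contains a round annulus with radii $R/M$ and $MR$ that surrounds a point of $\C\setminus\Omega_z$.
\end{theorem}

\begin{proof}
Let $\gamma$ be given by Theorem \ref{main} and put $z=\gamma(R)$. Since $M>\pi$, continuation along paths in $S_{R,M}$ shows that $R+\Omega_z$ contains the annulus $\{R/M<|t|<MR\}$. By \eqref{dist}, the complement of $R+\Omega_z$ has a point at distance $\delta(z)<2R$ from $R$. This point has modulus less than $MR$ and does not lie in the annulus. So the annulus surrounds it.
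\end{proof}

\noindent Let $M_0>1$. We call a subset $P\subset\mathbb{P}^1$ containing $\infty$ \emph{$M_0$-uniformly perfect} if no round annulus of ratio greater than $M_0$ is disjoint from $P$ and surrounds a point of $P$. Every connected set containing $\infty$ has this property, including the set $\{\infty\}$. So the next result contains Theorem \ref{mainsc}(2).

\begin{theorem}[Separatrix and Second Jet]\label{ghys}
Suppose that $X$ is semicomplete on $B$ and that $DX(0)$ is nilpotent. Suppose also that there are $M_0$ and $N$ such that, for every $z\in B^*$,
\[
\mathbb{P}^1\setminus\Omega_z=P_z\cup Q_z ,
\]
where $P_z$ is $M_0$-uniformly perfect and $Q_z$ can be covered by $N$ discs of radius $1$. Then $X$ has a separatrix at $0$, and the second jet of $X$ at $0$ is nonzero.
\end{theorem}

\begin{proof}
Apply Theorem \ref{annuli} with $M=k$, and call the resulting point $z_k$. For large $k$ the annulus surrounds no point of $P_{z_k}$. Translate the time so that one of the surrounded points of the complement becomes $0$. We obtain solutions $\gamma_k:\Omega^{(k)}\to B$ and radii $R_k\to\infty$ such that $0\notin\Omega^{(k)}$ and $\{|t|<R_k\}\setminus\Omega^{(k)}$ is covered by $N$ unit discs.

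After passing to a subsequence, each of the $N$ sequences of centres is either bounded or tends to $\infty$. Hence there are $a>0$ and $R_k'\to\infty$ with $\{a<|t|<R_k'\}\subset\Omega^{(k)}$. By Montel's theorem, a subsequence of $(\gamma_k)$ converges to a solution
\[
\gamma:\{|t|>a\}\to\overline B .
\]
By \eqref{dist} we have $\delta(\gamma_k(2a))\leq2a$. So $\gamma(2a)\neq0$ by Lemma \ref{radius}(1), and $\gamma$ is not constant.

Being bounded, $\gamma$ is holomorphic at $\infty$. Then $X(\gamma(\infty))=\lim_{t\to\infty}\gamma'(t)=0$, so $\gamma(\infty)=0$. Thus $\gamma$ parametrizes a separatrix.

We conclude as in \cite{Rebelo}. Write $\gamma(t)=c\,t^{-p}+O(t^{-p-1})$ with $c\neq0$ and $p\geq1$. If the second jet of $X$ vanished, the equation $\gamma'=X(\gamma)$ would give $p+1\geq3p$, which is impossible.
\end{proof}

\begin{remark}[On the Scope of Theorem \ref{ghys}]
If $DX(0)$ is not nilpotent, then already the first jet of $X$ is nonzero. So the only restriction in Theorem \ref{ghys}, compared with Ghys's conjecture, is the hypothesis on the time domains. It is a real restriction, and we do not claim that it holds for all semicomplete fields. It serves only to produce annuli of unbounded ratio whose inner radius stays bounded. Theorems \ref{main} and \ref{annuli} need no such hypothesis.
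\end{remark}

\noindent A positive answer to the following question would prove Ghys's conjecture, by the last three paragraphs of the proof of Theorem \ref{ghys}.

\begin{problem}\label{problem}
Let $X$ be semicomplete on $B$ with $DX(0)$ nilpotent. Do the domains $\Omega_z$ contain round annuli of arbitrarily large ratio and bounded inner radius that surround points of $\C\setminus\Omega_z$?
\end{problem}

\appendix

\section{Monge--Amp\`ere Masses near a Pole}

\noindent This Appendix contains the proof of Lemma \ref{masses}.

By a \emph{cutoff} we mean a smooth function $\xi:B\to[0,1]$ that equals $0$ near the origin and $1$ outside a compact subset of $B$. For smooth psh functions $u_1,\dots,u_n$ on $B^*$, put
\[
\Flux_\xi(u_1,\dots,u_n)=\int i\partial\xi\wedge\db u_1\wedge\ddb u_2\wedge\dots\wedge\ddb u_n .
\]
If $\xi'\geq\xi$ are cutoffs, Stokes's theorem gives
\begin{equation}\label{monotone}
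\Flux_\xi-\Flux_{\xi'}=\int(\xi'-\xi)\,\ddb u_1\wedge\dots\wedge\ddb u_n\geq0 .
\end{equation}
Suppose moreover that each $u_j$ tends to $-\infty$ at $0$. Compose $u_j$ with a smooth convex nondecreasing function that is constant near $-\infty$ and equals the identity above a very negative value. This gives a smooth psh function $\tilde u_j$ on $B$ that agrees with $u_j$ near the support of $d\xi$. Hence
\begin{equation}\label{positive}
\Flux_\xi(u_1,\dots,u_n)=\int_B(1-\xi)\,\ddb\tilde u_1\wedge\dots\wedge\ddb\tilde u_n\geq0 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{masses}]
Fix a cutoff $\xi_0$ that vanishes on $\{g\leq s_0\}$. The function $\xi=\varrho(g)$, extended by $0$ at the origin, is a cutoff with $\xi\geq\xi_0$.
\begin{enumerate}[leftmargin=*]
\item By \eqref{monotone} and \eqref{positive} we have $\int(\xi-\xi_0)\,T^n\leq\Flux_{\xi_0}(\Psi,\dots,\Psi)$. Letting $\varrho$ increase to $1$ gives the first bound.

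\item The integral in question is $\Flux_\xi(g,\Psi,\dots,\Psi)$. By \eqref{monotone} it is at most $\Flux_{\xi_0}(g,\Psi,\dots,\Psi)$.

\item The integral in question is $\Flux_\xi(g,\dots,g)$. Let $u$ be a smooth regularized maximum of $g$ and $\frac c2\log|z|-K$. For $K$ large, $u=g$ near the support of $d\xi$. Since $g\leq c\log|z|+O(1)$, we have $u=\frac c2\log|z|-K$ on a punctured neighbourhood of $0$. Choose a cutoff $\xi'\geq\xi$ whose differential is supported in this neighbourhood. Then \eqref{monotone} gives
\[
\Flux_\xi(g,\dots,g)=\Flux_\xi(u,\dots,u)\geq\Flux_{\xi'}(u,\dots,u)=\Big(\frac{\pi c}{2}\Big)^n .
\]
The last equality is the classical fact that $(\ddb\log|z|)^n$ is the point mass $\pi^n$ at the origin.\qedhere
\end{enumerate}
\end{proof}

\end{document}
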